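# The strength of the Furstenberg structure theorems in Reverse Mathematics and Computability Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Furstenberg's two structure theorems analyse a dynamical system by means of a transfinite tower of extensions. We determine the set existence axioms that these towers require. Over $\mathsf{ACA}_0$, the Furstenberg–Zimmer theorem for measure-preserving systems is equivalent to $\Pi^1_1\text{-}\mathsf{CA}_0$, already for ergodic systems. The structure theorem for minimal distal flows, stated with the maximal tower, is equivalent to $\mathsf{ATR}_0$, already for a single homeomorphism. We also construct a computable ergodic system whose maximal distal factor is $\Pi^1_1$-complete. The reversals use an invariant resembling the device by which Normann and Sanders derived transfinite recursion from compactness: the least place, in a given ordering, at which two points differ.

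## 1. Introduction

Transfinite recursion is rare in dynamics, and two theorems of Furstenberg are well-known exceptions. The first, from 1963, builds every minimal distal flow from a point by equicontinuous extensions and inverse limits [Fu63]. The second, due also to Zimmer, presents every measure-preserving system as a weakly mixing extension of a tower of compact extensions [Fu77, Zi76]. It underlies the ergodic proof of Szemerédi's theorem. We study the following question.

> *Which set existence axioms are needed to build these towers?*

We assume familiarity with Reverse Mathematics as in [Si09], and treat two topics.

**Topic (T.1): the Furstenberg–Zimmer theorem.** This theorem applies to all systems. It must therefore locate the point at which the tower stops, which turns out to require $\Pi^1_1$-comprehension.

**Topic (T.2): the structure theorem for distal flows.** Here the hypothesis guarantees that the tower exhausts the flow. The classical proof uses the Ellis semigroup, a compact subset of $X^X$. We give a proof in $\mathsf{ATR}_0$.

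We use a result of Normann and Sanders [NS19, §3.3]. They view points of Cantor space as attempts at a recursion along a linear ordering, and attach to each attempt its first error. Two distinct attempts either have a least place of difference or yield a descending sequence. As a result, one finite sub-cover produces a hierarchy or a descending sequence.

The upper bounds use pseudo-hierarchies, and this result shows that one finite sub-cover produces the whole tower, along an ill-founded ordering. The reversals bear a resemblance to their argument: we make the least place of difference an invariant of a transformation. Where such a place exists, it produces a compact or equicontinuous extension. Where it does not, the system is weakly mixing.

The main results are as follows.

1. The Furstenberg–Zimmer theorem is equivalent to $\Pi^1_1\text{-}\mathsf{CA}_0$ over $\mathsf{ACA}_0$ (Theorem 4.5).
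2. Some computable ergodic system has a $\Pi^1_1$-complete maximal distal factor and a maximal tower of height exactly $\omega_1^{\mathsf{CK}}$ (Corollary 4.6).
3. The existence of maximal towers for minimal distal flows is equivalent to $\mathsf{ATR}_0$ over $\mathsf{ACA}_0$ (Theorem 5.4).

## 2. Previous work and open questions

Unless stated otherwise, we work in $\mathsf{ACA}_0$.

### 2.1. Measure-preserving systems

**Definition 2.1.** A *system* consists of a countable Boolean algebra $\mathfrak B$, a finitely additive probability measure on $\mathfrak B$, and a measure-preserving automorphism $T$ of $\mathfrak B$. The *simple functions* are the rational combinations of indicators, and $H$ is their completion in the $L^2$-norm $\|\cdot\|$. A *factor* is a closed subspace $Y\subseteq H$, given by a dense sequence, that contains $1$ and is closed under $T$, $T^{-1}$ and $f\mapsto|f|$.

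Every invertible measure-preserving transformation of a separable probability space has such a presentation. The factors are then the $L^2$-spaces of the invariant $\sigma$-algebras.

In $\mathsf{ACA}_0$, the orthogonal projection $E_Y$ exists and the mean ergodic theorem holds [AS06]. By the usual approximation arguments, $Y$ contains the products of its bounded elements and the indicator of $\{h>0\}$ for each $h\in Y$. Hence $E_Y$ is positive, and it commutes with $T$ and with multiplication by bounded elements of $Y$. All these objects are arithmetical in the data.

**Definition 2.2.** Let $Y$ be a factor and $\mathcal G$ a finite set of simple functions. A *gluing* of $\mathcal G$ is a sum $\sum_{g\in\mathcal G}e_g\,g$, where the $e_g\in Y$ are indicators with sum $1$. Let $d_Y(f,\mathcal G)$ be the distance from $f$ to the set of gluings. For $f,w\in H$ and bounded $g$, put
$$\rho_Y(f)=\inf_{\mathcal G}\ \sup_{n\in\mathbb Z}\ d_Y(T^nf,\mathcal G),\qquad \kappa_Y(w,g)=\limsup_{N\to\infty}\Big(\frac1N\sum_{n<N}\|E_Y(w\,T^ng)\|^2\Big)^{1/2}.$$
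A function $f$ is *compact over $Y$* if $\rho_Y(f)=0$. A factor $Y'\supseteq Y$ is a *compact extension* of $Y$ if all its elements are compact over $Y$. The system is *weakly mixing over $Y$* if $\kappa_Y(w,g)=0$ for all bounded $g$ and all bounded $w\perp Y$.

We have $d_Y(f,\mathcal G)^2=\int\min_{g\in\mathcal G}E_Y((f-g)^2)$. Thus compactness is arithmetical, and it is the $L^2$-form of the usual condition that orbits be totally bounded in the fibres over $Y$ (see [Fu81, Ch. 6]).

Given factors $(Y_a)_{a\in L}$ indexed by a linear ordering, and $I\subseteq L$, we write $Y_I$ for the factor generated by the $Y_a$ with $a\in I$. We write $Y_{<a}$ for $Y_{\{b\,:\,b<a\}}$.

**Definition 2.3** ($\mathsf{FZ}$). For every system there are a well-ordering $L$ and factors $(Y_a)_{a\in L}$ such that each $Y_a$ is a compact extension of $Y_{<a}$ and the system is weakly mixing over $Y_L$.

The tower is *maximal* if each $Y_a$ is the largest compact extension of $Y_{<a}$. The factor $Y_L$ is the *maximal distal factor*.

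### 2.2. Distal flows

A *flow* is a compact metric space $X$ with an action of a countable group $G$ by homeomorphisms. It is *minimal* if every orbit is dense, and *distal* if $\inf_g d(gx,gy)>0$ whenever $x\ne y$. A *factor* is a closed invariant equivalence relation $R\subseteq X^2$. We give $X^2$ the maximum metric and write $\Delta$ for the diagonal.

A factor $R'\subseteq R$ is *equicontinuous over $R$* if for every open $O\supseteq R'$ there is an open $O'\supseteq R'$ with $g(O'\cap R)\subseteq O$ for all $g\in G$. This says that $X/R'\to X/R$ is an equicontinuous extension.

**Definition 2.4** ($\mathsf{FD}$). For every minimal distal flow there are a well-ordering $L$ and factors $(R_a)_{a\in L}$ with $\bigcap_aR_a=\Delta$ such that each $R_a$ is the smallest relation among the factors equicontinuous over $R_{<a}=\bigcap_{b<a}R_b$. The empty intersection is $X^2$.

We use the standard facts about compact metric spaces available in $\mathsf{ACA}_0$ [Si09, Br90]. In particular, one can pass arithmetically between closed sets and dense sequences in them, and inclusion between closed sets is arithmetical. So being a factor is arithmetical.

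### 2.3. Known results

A *hierarchy* for an arithmetical operator $\Phi$ along a linear ordering $L$ is a family of sets $(Y_a)_{a\in L}$ with $Y_a=\Phi(\bigoplus_{b<a}Y_b)$. A *finite sub-cover* for $F:2^{\mathbb N}\to\mathbb N$ is a finite list of points $g_i$ whose neighbourhoods $[\overline{g_i}F(g_i)]$ cover $2^{\mathbb N}$. A *special fan functional* $\Theta$ returns a finite sub-cover for every $F$. We write $\mu^2$ for Feferman's search operator.

**Theorem 2.5** (Normann–Sanders [NS19, §§3.2–3.3]).

(a) Given $\Phi$ and $L$, there is an arithmetical $F$ such that any finite sub-cover for $F$ yields, uniformly and arithmetically, a hierarchy along $L$ or a descending sequence in $L$.

(b) There is a special fan functional $\Theta$ such that every function $f$ computable in $\Theta$ and $\mu^2$ satisfies $\omega_1^f=\omega_1^{\mathsf{CK}}$.

**Theorem 2.6** (Blass–Hirst–Simpson [BHS87, §4]). The system $\mathsf{ACA}_0^+$ proves the iterated Hindman theorem: given finite colourings $c_0,c_1,\dots$ of the finite subsets of $\mathbb N$, there are nonempty finite sets $\alpha_0<\alpha_1<\cdots$ such that each $c_n$ is constant on the nonempty finite unions of the $\alpha_i$ with $i\ge n$.

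**Theorem 2.7** ([Si09, VI.1.1 and V.6.8]). Over $\mathsf{ACA}_0$:

(a) $\Pi^1_1\text{-}\mathsf{CA}_0$ is equivalent to the existence of $\{n:\mathcal T_n\text{ has a path}\}$ for every sequence of trees $(\mathcal T_n)$.

(b) $\mathsf{ATR}_0$ is equivalent to the statement that, of any two well-orderings, one is isomorphic to an initial segment of the other.

### 2.4. Open questions

The closest earlier work is that of Beleznay and Foreman [BF95, BF96]. They showed that both kinds of tower can have arbitrarily large countable height, and that neither form of distality is a Borel property. They used triangular skew products indexed by linear orderings, and we take that idea from them.

A reversal needs more than this. It needs a single system, constructed from the data, that answers infinitely many $\Pi^1_1$ questions at once. Its factors must also be identified within the base theory.

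Avigad [Av09] announced, without proof and as joint work with Towsner, that $\mathsf{FZ}$ is equivalent to $\Pi^1_1\text{-}\mathsf{CA}_0$. We know of no published proof of the reversal, and Montalbán [Mo11] lists the question as open. (These two accounts are cited from memory, and no proof below depends on them.) Avigad and Towsner [AT10] showed that the proof of Szemerédi's theorem needs only an initial part of the tower, which leaves the strength of $\mathsf{FZ}$ undecided.

We answer this question in Section 4. In Section 5 we answer the same question for $\mathsf{FD}$, for which we know of no earlier classification.

## 3. Towers from compactness

One argument gives both upper bounds, so we state it abstractly.

**Definition 3.1.** A *factor scheme* consists of the following data, arithmetical in a set parameter $Z$.

- Every set $Y$ codes a *factor* and determines a set $S(Y)\subseteq\mathbb N$. We write $Y\le Y'$ for $S(Y)\subseteq S(Y')$, and identify codes that determine the same set.
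- The empty set codes the least factor, and every sequence of factors has a join.
- There is an operation $K$ on factors such that $Y\le K(Y)$, and $Y\le Y'$ implies $K(Y)\le K(Y')$.

We write $Y_I$ and $Y_{<a}$ for joins, as before. A *maximal tower* along $L$ is a family with $Y_a=K(Y_{<a})$ for all $a\in L$. A factor $Y$ is *stable* if $K(Y)=Y$.

The next proof combines Theorem 2.5 with pseudo-hierarchies [Si09, V.4]. The use of a cut to obtain a fixed point follows Avigad [Av96]. See Goh [Go19] for related uniform arguments.

**Theorem 3.2** ($\mathsf{ATR}_0$). For every factor scheme there are an ill-founded linear ordering $L\le_TZ$ and a maximal tower along $L$ with the following property: $Y_I$ is stable whenever $I$ is an initial segment whose complement is nonempty and has no least element.

The tower can be obtained arithmetically from any finite sub-cover for one arithmetical function $F$.

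*Proof.* Let $\Phi$ read the columns of its input as factors and return $K$ of their join. Hierarchies for $\Phi$ are maximal towers. Call a hierarchy *regular* if each nonempty set $\{a:k\in S(Y_a)\}$ has a least element.

For $e\in\mathbb N$, let $\mathcal T_e$ consist of the finite sequences $s$ that have no initial segment $t$ for which $\{e\}^Z(e,t)$ outputs $0$ in fewer than $|s|$ steps. Let $L_e$ be the Kleene–Brouwer ordering of this tree.

The statement "$Y$ is a regular hierarchy along $L_e$" is arithmetical. By the normal form theorem [Si09, V.5.4], it is equivalent to
$$(\exists f)(\forall m)\,\theta(e,\overline Ym,\overline fm,\overline Zm)$$
with $\theta$ bounded, and a witness $f$ can be found arithmetically. Choose $e$ so that $\{e\}^Z(i,t)$ is $1$ if $t$ codes a pair $(\overline Ym,\overline fm)$ satisfying $\theta(i,\overline Ym,\overline fm,\overline Zm)$, and is $0$ otherwise. Put $L=L_e$. The paths through $\mathcal T_e$ are exactly the pairs $(Y,f)$ witnessing that $Y$ is a regular hierarchy along $L$.

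By $\mathsf{ATR}_0$, or by Theorem 2.5(a), we have a hierarchy along $L$ or a descending sequence in $L$. A regular hierarchy yields a path through $\mathcal T_e$. A hierarchy that is not regular yields a descending sequence, and a descending sequence yields a path [Si09, V.1.3]. So in all cases we obtain a path, arithmetically. This path provides a regular hierarchy, and its initial segments descend in $L$.

Now let $I$ be as in the statement and let $k\in S(K(Y_I))$. For $a\notin I$ we have $Y_I\le Y_{<a}$, and hence $k\in S(Y_a)$. The least $a$ with $k\in S(Y_a)$ must therefore lie in $I$, so $k\in S(Y_I)$. Thus $K(Y_I)\le Y_I$. ∎

**Corollary 3.3.**

(a) ($\Pi^1_1\text{-}\mathsf{CA}_0$) There is a well-ordered maximal tower with stable join.

(b) ($\mathsf{ATR}_0$) If the only stable factor is a greatest factor $\top$, there is a well-ordered maximal tower with join $\top$.

*Proof.* Take the tower of Theorem 3.2. For (a), restrict it to the well-founded part of $L$.

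For (b), let $I=\{a:Y_{<a}\ne\top\}$, an arithmetically defined initial segment. Suppose $a_0>a_1>\cdots$ lie in $I$. Then $J=\{b:(\forall j)\,b<a_j\}$ has $Y_J$ stable and $Y_J\le Y_{<a_0}\neq\top$, which is impossible. So $I$ is well-ordered, and in particular $I\ne L$.

If $L\setminus I$ has a least element $a$, then $Y_I=Y_{<a}=\top$. Otherwise $Y_I$ is stable, and again $Y_I=\top$. ∎

## 4. Reverse Mathematics of the Furstenberg–Zimmer theorem

### 4.1. The largest compact extension

This subsection adapts the classical arguments of [Fu81, Ch. 6] to $\mathsf{ACA}_0$. We use three facts that follow directly from Definition 2.2.

First, $\rho_Y$ is a seminorm, and
$$\rho_Y(f)\le\|f\|,\qquad \rho_Y(|f|)\le\rho_Y(f),\qquad \rho_Y(Tf)=\rho_Y(f),\qquad \rho_{Y'}\le\rho_Y\ \text{ if }Y\subseteq Y'.$$
Hence a factor generated by functions compact over $Y$ consists of such functions.

Secondly, fix simple $u_1,\dots,u_r$ and $C,\varepsilon>0$. Rounding coefficients to a finite grid gives one finite set $\mathcal G$ with
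$$d_Y\Big(\sum_i c_iu_i,\ \mathcal G\Big)<\varepsilon\quad\text{for all }c_i\in Y\text{ with }|c_i|\le C.\tag{4.1}$$
In particular, all elements of $Y$ are compact over $Y$.

Thirdly, $\kappa_Y(w,g)$ is a seminorm in each argument, bounded by $\|w\|\,\|g\|_\infty$ and by $\|w\|_\infty\|g\|$.

**Lemma 4.1.** Let $Y,W$ be factors such that $\kappa_Y(w,g)=0$ for all $w\perp W$ and all simple $g$. Then $\operatorname{dist}(f,W)\le\rho_Y(f)$ for all $f\in H$.

*Proof.* Put $w=f-E_Wf$, and fix $\mathcal G$ and $\varepsilon>0$. By hypothesis there is $n$ with $\sum_{g\in\mathcal G}\|E_Y(w\,T^ng)\|<\varepsilon$. For every gluing $h=\sum e_gg$ we then have
$$|\langle w,T^nh\rangle|\le\sum_g\Big|\int T^ne_g\cdot E_Y(w\,T^ng)\Big|<\varepsilon .$$
Therefore $\|w\|^2=\langle w,f\rangle\le\|w\|\,\|T^{-n}f-h\|+\varepsilon$. Since $h$ and $\varepsilon$ are arbitrary, $\|w\|\le\sup_nd_Y(T^nf,\mathcal G)$. ∎

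**Lemma 4.2.** The functions compact over $Y$ form a factor $K(Y)$, with a code uniformly arithmetical in the system and $Y$. The system is weakly mixing over $Y$ if and only if $K(Y)=Y$.

*Proof.* Give $\mathfrak B\otimes\mathfrak B$ the measure $A\times B\mapsto\int E_Y1_A\cdot E_Y1_B$. With $T\otimes T$ this is a system. Let $H_2$ be its Hilbert space.

For simple $k=\sum u_i\otimes v_i$ and bounded $f$, put $k*f=\sum u_i\,E_Y(v_if)$. For simple $w$ and $f$,
$$\langle k*f,w\rangle=\langle k,w\otimes f\rangle\qquad\text{and}\qquad\|w\otimes f\|\le\|w\|\,\|f\|_\infty .$$
So $\|k*f\|\le\|k\|\,\|f\|_\infty$. By approximation, the definition and this bound extend to all $k\in H_2$ and all bounded $f$.

For simple $g$, the mean ergodic theorem provides the invariant element
$$k_g=\lim_N\frac1N\sum_{n<N}T^ng\otimes T^ng\in H_2 .$$
Let $W$ be the factor generated by $Y$ and all $k_g*f$ with $f,g$ simple.

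By invariance, $T^n(k_g*f)=k_g*T^nf$. For any simple $k$, this lies within $\|k_g-k\|\,\|f\|_\infty$ of $k*T^nf$, which has the form in (4.1) with a bound independent of $n$. Hence $k_g*f$ is compact over $Y$, and so is every element of $W$.

For bounded $f$ we have
$$k_g*f=\lim_N\frac1N\sum_{n<N}T^ng\cdot E_Y(f\,T^ng).$$
This has norm at most $\|g\|_\infty^2\|f\|$, so by approximation $k_g*f\in W$ for all bounded $f$. If $w\perp W$ is bounded, it follows that
$$\kappa_Y(w,g)^2=\langle k_g*w,w\rangle=0 .$$
Such $w$ are dense in $W^\perp$, since they include $f-E_Wf$ for simple $f$. So Lemma 4.1 applies, and every function compact over $Y$ lies in $W$. Put $K(Y)=W$.

If $K(Y)=Y$, the last display gives weak mixing. Conversely, weak mixing gives $K(Y)=Y$ by Lemma 4.1 with $W=Y$. ∎

We now have a factor scheme. Read each set as a sequence in $H$, with malformed entries read as $0$, and let it code the factor it generates. Let $S(Y)$ consist of the pairs $(f,q)$ with $f$ simple, $q$ rational and $\operatorname{dist}(f,Y)<q$. The stable factors are those over which the system is weakly mixing.

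### 4.2. A system that detects descending sequences

Both reversals use the following standard way of driving a family of maps by an odometer.

For $n\ge1$, let $D_n=\{0,\dots,d_n-1\}$ with $d_n\ge2$, and let $\varphi_n$ assign a bijection of a space $\Omega$ to each digit in $D_n$. Let $\sigma$ be addition of $1$, with carry, on $D=\prod_nD_n$. Put
$$q_n=d_1\cdots d_n,\qquad \pi_n(z)=\varphi_1(z_1)\cdots\varphi_n(z_n).$$
If $z$ and $z'$ agree beyond the $n$-th digit, put $c(z',z)=\pi_n(z')\pi_n(z)^{-1}$. This does not depend on the choice of $n$. Define
$$T(z,x)=(\sigma z,\ c(\sigma z,z)\,x),\tag{4.2}$$
except when all digits of $z$ are maximal. Away from that exceptional point, $T^k(z,x)=(\sigma^kz,\,c(\sigma^kz,z)x)$.

Now fix a strict partial ordering $\prec$ of $\mathbb N$, and let $\Omega=(\mathbb Z/2)^{\mathbb N}$ with the coin-toss measure. Let $\Gamma_n$ consist of the maps $\gamma$ that fix all coordinates $a\ge n$ and satisfy
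$$(\gamma x)_a=x_a+h_a(x)\qquad(a<n),$$
where $h_a$ depends only on the coordinates $b<n$ with $b\prec a$.

If two points differ below $n$, then $\gamma$ preserves their difference at any $\prec$-minimal such place. So $\gamma$ is a measure-preserving bijection. Since $\prec$ is transitive, $\Gamma_n$ is closed under composition. Thus $\Gamma_1\subseteq\Gamma_2\subseteq\cdots$ are finite groups. Choosing $\gamma\in\Gamma_n$ uniformly amounts to choosing all values of all the $h_a$ independently.

For finite $A\subseteq\mathbb N$, put $\chi_A(x)=\prod_{a\in A}(-1)^{x_a}$, and write $\chi_a$ for $\chi_{\{a\}}$. For a $\prec$-downward closed set $I$, let $E_I$ average over the coordinates outside $I$. The functions of the coordinates in $I$ are preserved by every $\Gamma_n$, so $E_I$ commutes with composition by elements of these groups.

**Lemma 4.3.** Let $I$ be downward closed, let $b\in B\subseteq\{0,\dots,n-1\}$, and let $r_n$ be the number of $a<n$ with $a\prec b$ and $a\notin I$. If $|f|\le1$ depends on finitely many coordinates and $\delta\in\bigcup_l\Gamma_l$, then
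$$\frac1{|\Gamma_n|}\sum_{\gamma\in\Gamma_n}\big\|E_I\big(f\cdot(\chi_B\circ\gamma\delta)\big)\big\|^2\le2^{-r_n}.$$

*Proof.* Replacing $f$ by $f\circ\delta^{-1}$, we may assume that $\delta$ is the identity. Let $x,x'$ be random points that agree on $I$ and are otherwise independent. The left side is the expectation of
$$f(x)f(x')\cdot\frac1{|\Gamma_n|}\sum_\gamma\chi_B(\gamma x)\chi_B(\gamma x').$$
Suppose $x$ and $x'$ differ at some $a<n$ with $a\prec b$. Then $h_b(x)$ and $h_b(x')$ are independent random bits, and they are independent of all other $h_{b'}$. So the average over $\gamma$ vanishes. The probability that there is no such $a$ is $2^{-r_n}$. ∎

Let $\varphi_n$ enumerate $\Gamma_n$ without repetition, and give $D$ the uniform product measure. Then (4.2) defines an invertible measure-preserving map of $D\times\Omega$, up to null sets. It acts on functions by $Tf=f\circ T$.

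Outside a clopen set of measure at most $|k|/q_l$, the map $T^k$ involves only the first $l$ digits and coordinates. Hence the translates of the clopen sets generate a system $X_\prec$ whose measure is computable from $\prec$. For the same reason, the integrals below are limits of finite sums, and the calculations are available in $\mathsf{ACA}_0$.

The space $H$ is spanned by the functions $u(z)\chi_A(x)$, where $u$ depends on finitely many digits. For downward closed $I$, those with $A\subseteq I$ span a factor $Y(I)$. The others span its orthogonal complement.

**Lemma 4.4.**

(a) The system $X_\prec$ is ergodic.

(b) If $Y$ is stable and $\chi_b\in Y$ for all $b\prec a$, then $\chi_a\in Y$.

(c) If $I$ is downward closed and every $b\notin I$ has infinitely many predecessors outside $I$, then $Y(I)$ is stable.

*Proof.* Fix $n$ and $z$. Apart from at most $2q_n$ terms, the sequence $(\sigma^kz)_{k<N}$ splits into *blocks* of length $q_n$. On a block, the first $n$ digits take every value once and the later digits are constant.

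For $z'$ in a block, $c(z',z)=\pi_n(z')\delta$ with $\delta$ fixed. If we also fix $z'_1,\dots,z'_{n-1}$ and vary $z'_n$, then $\pi_n(z')$ runs through $\Gamma_n$.

(a) Let $u$ depend on the first $n-1$ digits and let $A\subseteq\{0,\dots,n-1\}$. On each block, the average of $T^k(u\chi_A)$ is $\int u$ if $A$ is empty, and $0$ otherwise. So the ergodic averages of $u\chi_A$ converge to its integral. By density the same holds throughout $H$.

(b) Each $u$ has a finite orbit. It is therefore compact over $Y$, and so lies in $Y$. For $k\in\mathbb Z$ we have $T^k\chi_a=s_k\chi_a$, where $s_k$ is a $\pm1$-valued function of $z$ and the coordinates $b\prec a$. Hence $s_k\in Y$, and $T^k\chi_a$ is a gluing of $\{\chi_a,-\chi_a\}$. So $\chi_a\in K(Y)=Y$.

(c) Write $Y=Y(I)$. Bounded functions of $z$ can be taken outside $E_Y$. By linearity and continuity, it therefore suffices to show that $\kappa_Y(\chi_A,\chi_B)=0$ whenever $A\not\subseteq I$.

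If $B\subseteq I$, then $T^k\chi_B\in Y$, so $E_Y(\chi_A\,T^k\chi_B)=0$ for all $k$.

Otherwise choose $b\in B\setminus I$ and $n>\max B$. We have
$$\|E_Y(\chi_A\,T^k\chi_B)\|^2=\int_D\big\|E_I\big(\chi_A\cdot(\chi_B\circ c(\sigma^kz,z))\big)\big\|^2\,dz .$$
Applying Lemma 4.3 on each block gives
$$\frac1N\sum_{k<N}\|E_Y(\chi_A\,T^k\chi_B)\|^2\le2^{-r_n}+\frac{2q_n}N .$$
So $\kappa_Y(\chi_A,\chi_B)^2\le2^{-r_n}$. By hypothesis $r_n\to\infty$. ∎

### 4.3. The equivalence

**Theorem 4.5.** The following are equivalent over $\mathsf{ACA}_0$.

1. $\Pi^1_1\text{-}\mathsf{CA}_0$.
2. $\mathsf{FZ}$, with a maximal tower.
3. $\mathsf{FZ}$ for ergodic systems, with an arbitrary tower.
4. Every ergodic system has a least factor over which it is weakly mixing.

*Proof.* Corollary 3.3(a) and Lemma 4.2 give (1) ⇒ (2), and (2) ⇒ (3) is immediate.

For (3) ⇒ (4), let $(Y_a)_{a\in L}$ be a tower as in $\mathsf{FZ}$, and let $W$ be stable. If $Y_{<a}\subseteq W$, then $Y_a\subseteq K(Y_{<a})\subseteq K(W)=W$. The statement $Y_a\subseteq W$ is arithmetical, so it holds for all $a$ by induction along $L$. Hence $Y_L$ is the least stable factor.

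For (4) ⇒ (1), let $(\mathcal T_n)$ be a sequence of trees. Order their disjoint union by letting $s\prec t$ when $s$ properly extends $t$ in the same tree. Numbers that code no node are left incomparable to all others.

Let $Y$ be the least stable factor of the ergodic system $X_\prec$. The set $J=\{a:\chi_a\in Y\}$ exists by arithmetical comprehension. We claim that
$$a\notin J\iff\text{some infinite $\prec$-descending sequence starts at }a.\tag{4.3}$$

If $a\notin J$, then Lemma 4.4(b) gives $b\prec a$ with $b\notin J$. Repeatedly taking the numerically least such $b$ gives a descending sequence.

Conversely, let $a=a_0\succ a_1\succ\cdots$, and put $I=\{b:(\forall j)\ a_j\not\preceq b\}$. This set satisfies the hypothesis of Lemma 4.4(c), so $Y\subseteq Y(I)$. Since $\chi_a\perp Y(I)$, we get $a\notin J$.

By (4.3), the tree $\mathcal T_n$ has a path exactly when its root is not in $J$. Theorem 2.7(a) completes the proof. ∎

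**Corollary 4.6.** There are a computable ergodic system and a computable sequence of simple functions $(f_n)$ such that
$$\{n:f_n\text{ belongs to the maximal distal factor}\}$$
is $\Pi^1_1$-complete. The maximal tower of this system has height exactly $\omega_1^{\mathsf{CK}}$.

*Proof.* Apply (4.3) to a computable sequence of trees for which the well-founded ones form a $\Pi^1_1$-complete set of indices.

If the tower stopped at a computable ordinal, its join would have a hyperarithmetical code, and the displayed set would be hyperarithmetical. On the other hand, the ordering in Theorem 3.2 is computable, so its well-founded part has order type at most $\omega_1^{\mathsf{CK}}$. ∎

## 5. Reverse Mathematics of the structure theorem for distal flows

### 5.1. Equicontinuous extensions without the Ellis semigroup

For a factor $R$ and $\varepsilon=2^{-n}$, put
$$U_\varepsilon=\{(x,y)\in R:(\exists g\in G)\ d(gx,gy)<\varepsilon\},\qquad V_\varepsilon=\overline{U_\varepsilon},\qquad Q(R)=\bigcap_\varepsilon V_\varepsilon .$$
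The set $Q(R)$ is the relative regionally proximal relation. It is closed, invariant and symmetric, and $\Delta\subseteq Q(R)\subseteq R$. The operation $Q$ is arithmetical and monotone. Moreover,
$$R'\text{ is equicontinuous over }R\ \Longrightarrow\ Q(R)\subseteq R'.\tag{5.1}$$
Indeed, given an open $O\supseteq R'$, the corresponding $O'$ contains all $\varepsilon$-close pairs for some $\varepsilon$, so $V_\varepsilon\subseteq\overline O$.

The next three lemmas are classically known (see [Fu63], [Fu81, Ch. 9], [Au88]). We need proofs that use only countable objects. For a sequence $(g_i)$ in $G$ and $\alpha=\{i_1<\dots<i_k\}$, write $g_\alpha=g_{i_1}\cdots g_{i_k}$.

**Lemma 5.1** ($\mathsf{ACA}_0^+$). Let $B$ be a neighbourhood of a point $\xi$ in a distal flow. For every sequence $(g_i)$ there is a nonempty finite $\alpha$ with $g_\alpha\xi\in B$.

*Proof.* For each $n$, fix a finite cover by balls of radius $2^{-n}$, and colour $\alpha$ by the first ball containing $g_\alpha\xi$. Take $\alpha_0<\alpha_1<\cdots$ from Theorem 2.6.

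The points $g_{\alpha_n}\xi$ converge to some $\eta$. Moreover, $d(g_\beta\xi,\eta)\le2^{1-n}$ for every nonempty finite union $\beta$ of sets $\alpha_i$ with $i\ge n$. Taking $\beta=\alpha_n\cup\alpha_m$ and letting $m\to\infty$ gives $d(g_{\alpha_n}\eta,\eta)\le2^{1-n}$.

Hence $d(g_{\alpha_n}\xi,g_{\alpha_n}\eta)\to0$, and distality gives $\eta=\xi$. ∎

**Lemma 5.2** ($\mathsf{ACA}_0^+$). Let $X$ be minimal and distal, let $R$ be a factor, and let $N$ be the orbit closure of $\xi=(x,y)\in R$.

(a) Every invariant, relatively open $W\subseteq R$ containing $\xi$ contains $N$.

(b) If $y_i\to y$, there are $x_i\to x$ with $(x_i,y_i)\in N$ for all large $i$. The same holds with the coordinates exchanged.

*Proof.* The flow $X^2$ is distal, so Lemma 5.1 applies to $\xi$.

(a) Choose a closed ball $B$ around $\xi$ with $B\cap R\subseteq W$. If $\eta\in N\setminus W$, then the orbit of $\eta$ misses $B$. Approximating $\eta$ by points $g\xi$, we find for each finite $F\subseteq G$ some $g$ with $hg\xi\notin B$ for all $h\in F$.

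Choose $g_i$ in this way for the set $F$ consisting of the identity and all $g_\alpha$ with $\max\alpha<i$. Then no $g_\alpha\xi$ lies in $B$, contradicting Lemma 5.1.

(b) Let $B$ be a closed ball around $\xi$, and let $O_0$ be the complement of the second projection of $N\cap B$. It suffices to show that $y\notin\overline{O_0}$. Suppose otherwise.

Given an open $O_i$ with $y\in\overline{O_i}$, use minimality to choose $g_i$ with $g_iy\in O_i$. Put $O_{i+1}=O_i\cap g_i^{-1}O_i$. Since $g_i^{-1}O_i$ is a neighbourhood of $y$, we still have $y\in\overline{O_{i+1}}$.

Induction on $|\alpha|$ gives $g_\alpha y\in O_{\min\alpha}\subseteq O_0$. So no $g_\alpha\xi$ lies in $B$, again a contradiction. ∎

**Lemma 5.3** ($\mathsf{ACA}_0^+$). Let $R$ be a factor of a minimal distal flow. Then $Q(R)$ is the smallest factor equicontinuous over $R$. If $Q(R)=R$, then $R=\Delta$.

*Proof.* Write $Q=Q(R)$.

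*Step 1: if $(x,y)\in U_\varepsilon$ and $(y,z)\in Q$, then $(x,z)\in V_\varepsilon$.* Let $N$ be the orbit closure of $(x,y)$. By Lemma 5.2(a), $N\subseteq U_\varepsilon$. By compactness, there is $\delta$ such that every point of $R$ within $\delta$ of $N$ lies in $U_\varepsilon$. Since $N$ and $U_\varepsilon$ are invariant,
$$(x',y')\in N\ \text{ and }\ (y',z')\in U_\delta\quad\Longrightarrow\quad(x',z')\in U_\varepsilon .$$
Take $(y_i,z_i)\in U_\delta$ converging to $(y,z)$. Lemma 5.2(b) gives $x_i\to x$ with $(x_i,y_i)\in N$. Then $(x_i,z_i)\in U_\varepsilon$, so $(x,z)\in V_\varepsilon$.

*Step 2: the same holds for $(x,y)\in V_\varepsilon$.* Take $(x_i,y_i)\in U_\varepsilon$ converging to $(x,y)$. Lemma 5.2(b), applied to $(y,z)$, gives $z_i\to z$ with $(y_i,z_i)\in Q$. By Step 1, $(x_i,z_i)\in V_\varepsilon$, so $(x,z)\in V_\varepsilon$. It follows that $Q$ is transitive, and is therefore a factor.

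*Step 3: $V_\varepsilon$ is a neighbourhood of $Q$ in $R$.* Let $(x_i,y_i)\in R$ converge to $(x,y)\in Q$. Lemma 5.2(b) gives $x_i'\to x$ with $(x_i',y_i)\in Q$. For large $i$ we have $(x_i,x_i')\in U_\varepsilon$, and hence $(x_i,y_i)\in V_\varepsilon$ by Step 1.

By compactness, every open $O\supseteq Q$ contains some $V_\varepsilon$. This set is invariant, so Step 3 shows that $Q$ is equicontinuous over $R$. It is the smallest such factor by (5.1).

Finally, if $Q=R$, then each $U_\varepsilon$ is open and dense in $R$. By the Baire category theorem, $\bigcap_\varepsilon U_\varepsilon$ is dense in $R$. By distality this intersection is $\Delta$, so $R=\Delta$. ∎

### 5.2. The equivalence

**Theorem 5.4.** The following are equivalent over $\mathsf{ACA}_0$.

1. $\mathsf{ATR}_0$.
2. $\mathsf{FD}$.
3. $\mathsf{FD}$ for a single homeomorphism, that is, for $G=\mathbb Z$.

*Proof.* Assume (1), which implies $\mathsf{ACA}_0^+$. Read each set as a code for a closed subset of $X^2$, replaced by $X^2$ if that subset is not a factor. Let $S(R)$ be the set of basic closed balls disjoint from $R$. Let joins be intersections and let $K=Q$.

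By Lemma 5.3 this is a factor scheme whose only stable factor is $\Delta$. Corollary 3.3(b) gives (2), and (2) ⇒ (3) is immediate.

Assume (3), and let $L_0,L_1$ be nonempty well-orderings. Let $(P,\prec)$ be their disjoint union, with no comparabilities between the two parts. Put $\Omega=(\mathbb R/\mathbb Z)^P$.

*The flow.* A *shear* is a map of $\Omega$ of the form $(\gamma x)_b=x_b+h_b(x)$, with all but finitely many $h_b$ equal to zero. Each $h_b$ is real-valued, and is either a rational constant or a continuous, rational, piecewise linear function of one coordinate $x_a$ with $a\prec b$.

Let $\gamma[t]$ be the map obtained by replacing each $h_b$ with $th_b$. It is a homeomorphism, because one can solve for the coordinates in $\prec$-increasing order.

List the shears as $\gamma_1,\gamma_2,\dots$, each infinitely often. Choose $m_n\ge1$ such that all functions $h_b$ of $\gamma_n$ are bounded by $m_n/n$. Put
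$$D_n=\{0,\dots,2m_n\},\qquad\varphi_n(j)=\gamma_n\big[\min(j,\,2m_n-j)/m_n\big].$$
Both extreme digits give the identity. So, if $z_n$ is the first non-maximal digit of $z$, then
$$c(\sigma z,z)=\varphi_n(z_n+1)\,\varphi_n(z_n)^{-1}.$$
This map moves no coordinate by more than $1/n$. Hence (4.2) extends to a homeomorphism $T$ of $X=D\times\Omega$, which leaves $x$ unchanged over the exceptional point.

Let $z^{n,j}$ have $n$-th digit $j$ and all other digits $0$, and put $k_n=m_nq_{n-1}$, where $q_0=1$. Then
$$T^{k_n}(0,x)=(z^{n,m_n},\gamma_nx),\qquad T^{k_n}(z^{n,m_n},x)=(z^{n,2m_n},\gamma_n^{-1}x).\tag{5.2}$$
The points $z^{n,j}$ tend to $0$ as $n\to\infty$. So, on the fibre over $0$, every shear is a pointwise limit of powers of $T$.

*The flow is minimal.* Every orbit closure meets the fibre over $0$. The shears include all finitely supported rational translations, so the orbit closure contains that fibre. The images of that fibre are dense in $X$.

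*The flow is distal.* The odometer is an isometry, so points in different fibres stay apart. Two distinct points in one fibre have a $\prec$-minimal place of difference $b$, because $P$ is well-founded. The maps $T^{\pm1}$ preserve both their agreement below $b$ and their difference at $b$.

*The equicontinuous extensions.* For downward closed $I\subseteq P$, let $R(I)$ be the factor consisting of the pairs that have the same $z$ and agree on $I$. Let $I^+$ consist of $I$ and the minimal elements of $P\setminus I$.

The factor $R(\emptyset)$ is equicontinuous over $X^2$, because the odometer is an isometry. The factor $R(I^+)$ is equicontinuous over $R(I)$, because the differences at the new coordinates are invariant on $R(I)$.

We claim that these are the smallest such factors. By (5.1), it suffices to show
$$R(\emptyset)\subseteq Q(X^2)\qquad\text{and}\qquad R(I^+)\subseteq Q(R(I)).$$
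The right sides are closed and invariant, and the orbit of $0$ is dense in $D$. So we need only consider pairs in the fibre over $0$.

For the first inclusion, apply (5.2) along those $n$ for which $\gamma_n$ is a fixed translation by $v$. This puts $((0,x+v),(0,x-v))$ in $Q(X^2)$. Such pairs are dense among the pairs over $0$.

For the second inclusion, let $y,y'\in\Omega$ agree on $I^+$. Fix $\varepsilon$ and a finite set $B\subseteq P$. For each $b\in B\setminus I^+$, choose $a_b\prec b$ with $a_b\notin I$. Obtain $x'$ from $y$ by changing the coordinates $a_b$ by arbitrarily small nonzero amounts, so that $((0,y),(0,x'))$ is an $\varepsilon$-close pair in $R(I)$.

For these $b$, choose $h_b$ as a function of coordinate $a_b$, with $h_b(y)$ arbitrarily close to $0$ and $h_b(x')$ arbitrarily close to $y'_b-x'_b$ modulo $1$. Let all other $h_b$ vanish. For the resulting shear $\gamma$, the pair $(\gamma y,\gamma x')$ is arbitrarily close to $(y,y')$ on $B$.

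By (5.2), the pair $((0,\gamma y),(0,\gamma x'))$ lies in $V_\varepsilon$. Hence so does $((0,y),(0,y'))$, which proves the claim.

*Comparison.* Let $(R_s)_{s\in L}$ be the tower provided by (3). Its first level is $R(\emptyset)$. For each later $s$, let $I_s$ be the set of coordinates on which all pairs in $R_{<s}$ agree. Arithmetical induction along $L$, using the claim, shows that $I_s$ is downward closed and
$$R_{<s}=R(I_s),\qquad R_s=R(I_s^+).$$
Thus each later level adds the least missing element of $L_0$ and the least missing element of $L_1$, as long as these exist. Every element is eventually added, since $\bigcap_sR_s=\Delta$.

Sending an element to the level at which it is added is therefore an isomorphism from each $L_i$ onto an initial segment of the later levels. So $L_0$ and $L_1$ are comparable, and Theorem 2.7(b) gives $\mathsf{ATR}_0$. ∎

**Corollary 5.5.** Every special fan functional, together with $\mu^2$, uniformly computes the maximal tower of a minimal distal flow. Some special fan functional, together with $\mu^2$, computes no code for the maximal distal factor of the system in Corollary 4.6.

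*Proof.* By Theorem 3.2 and the proof of Corollary 3.3(b), the first tower is arithmetical in the flow and one finite sub-cover.

If $Y$ codes the maximal distal factor in Corollary 4.6, then a $\Pi^1_1$-complete set is arithmetical in $Y$. Hence $\omega_1^Y>\omega_1^{\mathsf{CK}}$, and Theorem 2.5(b) applies. ∎

## 6. Conclusion

### 6.1. Summary of results

| Statement | Strength over $\mathsf{ACA}_0$ | Computable from every $\Theta$ and $\mu^2$? |
|---|---|---|
| Furstenberg–Zimmer theorem, with arbitrary or maximal towers | $\Pi^1_1\text{-}\mathsf{CA}_0$ | No |
| Structure theorem for minimal distal flows, with maximal towers | $\mathsf{ATR}_0$ | Yes |

In both cases, compactness supplies a tower along an ill-founded ordering. For a distal flow, the hypothesis makes the relevant initial segment arithmetical. For a general measure-preserving system, finding that segment requires $\Pi^1_1$-comprehension.

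### 6.2. Future research

The following questions are not settled here.

1. The distal structure theorem with an arbitrary tower is provable in $\mathsf{ATR}_0$, but our reversal uses maximality. Is that version weaker?
2. Is Lemma 5.3 provable in $\mathsf{ACA}_0$?
3. What is the strength of Veech's structure theorem for point-distal flows?

## References

[Au88] J. Auslander, *Minimal flows and their extensions*, North-Holland, 1988.

[Av96] J. Avigad, On the relationship between $\mathsf{ATR}_0$ and $\widehat{\mathsf{ID}}_{<\omega}$, *J. Symbolic Logic* 61 (1996).

[Av09] J. Avigad, The metamathematics of ergodic theory, *Ann. Pure Appl. Logic* 157 (2009).

[AS06] J. Avigad and K. Simic, Fundamental notions of analysis in subsystems of second-order arithmetic, *Ann. Pure Appl. Logic* 139 (2006).

[AT10] J. Avigad and H. Towsner, Metastability in the Furstenberg–Zimmer tower, *Fund. Math.* 210 (2010).

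[BF95] F. Beleznay and M. Foreman, The collection of distal flows is not Borel, *Amer. J. Math.* 117 (1995).

[BF96] F. Beleznay and M. Foreman, The complexity of the collection of measure-distal transformations, *Ergodic Theory Dynam. Systems* 16 (1996).

[BHS87] A. Blass, J. Hirst and S. Simpson, Logical analysis of some theorems of combinatorics and topological dynamics, *Contemp. Math.* 65 (1987).

[Br90] D. Brown, Notions of closed subsets of a complete separable metric space in weak subsystems of second-order arithmetic, *Contemp. Math.* 106 (1990).

[Fu63] H. Furstenberg, The structure of distal flows, *Amer. J. Math.* 85 (1963).

[Fu77] H. Furstenberg, Ergodic behavior of diagonal measures and a theorem of Szemerédi on arithmetic progressions, *J. Analyse Math.* 31 (1977).

[Fu81] H. Furstenberg, *Recurrence in ergodic theory and combinatorial number theory*, Princeton University Press, 1981.

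[Go19] J. L. Goh, Some computability-theoretic reductions between principles around $\mathsf{ATR}_0$, arXiv:1905.06868.

[Mo11] A. Montalbán, Open questions in reverse mathematics, *Bull. Symbolic Logic* 17 (2011).

[NS19] D. Normann and S. Sanders, The strength of compactness in Computability Theory and Nonstandard Analysis, *Ann. Pure Appl. Logic* 170 (2019); arXiv:1801.08172.

[Si09] S. Simpson, *Subsystems of second order arithmetic*, 2nd ed., Cambridge University Press, 2009.

[Zi76] R. Zimmer, Ergodic actions with generalized discrete spectrum, *Illinois J. Math.* 20 (1976).
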